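\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{gradthm}{Grading theorem}
\newtheorem*{mainthm}{Main theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\tV}{\widetilde V}
\newcommand{\HH}{\mathcal H}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Admissible Pathspace Representations\\ and Graded Unitarity for the $(2,q)$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filter an irreducible module of a $(2,q)$ Virasoro minimal model by the number of generators applied to the primary state. We prove that the Shapovalov form is $(-1)^k$-definite on the orthogonal complement of step $k-1$ in step $k$, for all odd $q$, all sectors and all energies. This establishes Kaufmann's conjecture on admissible pathspace representations and Nahm's signature character formula. In the vacuum sector it proves the graded unitarity predicted by four-dimensional superconformal field theory. The main new tool is a theorem on untwisted affine algebras: at every real level, each irreducible highest weight module with finite-dimensional top has a unique grading with the analogous properties. We transfer these gradings to the Virasoro algebra through the coset construction and identify the result by a series identity.
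\end{abstract}

\section{Introduction}

The $(2,q)$ minimal models are not unitary, but the signs of their norms follow a simple pattern. Feigin, Nakanishi and Ooguri (FNO) \cite{FNO} found monomial bases for their modules, which can be labelled by paths on a graph. Kaufmann \cite{K} orthogonalized these bases at low energies and observed that a vector with $k$ Virasoro generators acquires a norm of sign $(-1)^k$. His main conjecture is that this holds at all energies. It refines a formula for the signature characters proposed by Nahm, which had been compared to finite order with Kent's expressions \cite{Kent} (see \cite{K}).

The question has reappeared in the correspondence between four-dimensional superconformal theories and vertex algebras. Arabi Ardehali, Beem, Lemos and Rastelli \cite{ABLR} expressed four-dimensional unitarity as \emph{graded unitarity}. For a Virasoro vertex algebra filtered by the number of stress tensors, this is the vacuum case of the sign rule above. They excluded all central charges outside the $(2,q)$ series and left positivity for that series as a conjecture. Necessary conditions for other algebras were obtained in \cite{BK,Ku}. Beem and Garner \cite{BG} proved that graded unitarity passes to BRST reductions, which settles the Lagrangian theories. As reported in \cite{Ku}, Popov has recently shown that the $(2,q)$ vertex algebra is graded unitary \emph{provided} that $\widehat{\mathfrak{sl}}_2$ at level $-2+2/q$ is.

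In this paper we prove the sign rule unconditionally and in every sector. Section 2 fixes notations and lists the known results that we use. In section 3 we construct a grading with alternating signs on modules of current algebras. In section 4 we carry it over to the Virasoro modules, compute the sum of the degrees at each energy, and deduce the main theorem. Section 5 gives the consequences for the action on paths, and section 6 names some questions that remain open.

\section{Preliminaries and Notations}

We use $[L_m,L_n]=(m-n)L_{m+n}+\frac c{12}(m^3-m)\delta_{m+n,0}$, so our $L_{-n}$ is the $L_n$ of \cite{K}. Let $q=2N+3$ with $N\ge1$, and put
\[
u=q-2,\qquad c=1-\frac{3u^2}{q},\qquad h(s)=\frac{(q-2s)^2-u^2}{8q}.
\]
The modules of the model are the irreducible modules $V=V(c,h(s))$ with $1\le s\le N+1$. (In \cite{K}, $h(s)$ is called $h_{s-1}$.) Let $V_n$ be the subspace of energy $h(s)+n$. Let $\tV_{n,k}\subset V_n$ be spanned by the vectors $L_{-n_1}\cdots L_{-n_l}|h\rangle$ with $n_i\geq1$ and $l\le k$. Using the Shapovalov form, set
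\[
V_{n,k}=\tV_{n,k}\cap\tV_{n,k-1}^{\perp}.
\]

By \cite{FNO}, the monomials with $n_1\ge\dots\ge n_l\ge1$, $n_i-n_{i+N}\ge2$ and at most $s-1$ indices equal to $1$ form a basis of $V$. The pathspace $\mathcal P=\bigoplus\mathcal P_{n,k}$ has one basis path for each of these monomials, where $k$ counts the factors. An isomorphism $\Phi:\mathcal P\to V$ is \emph{admissible} \cite{K} if $\Phi(\mathcal P_{n,k})\subset\tV_{n,k}$ and distinct paths have orthogonal images.

Write $(y)_n=\prod_{i=0}^{n-1}(1-yx^i)$ and $N_i=n_i+\dots+n_N$. By Andrews \cite[Ch.~7]{And}, the series $G_s(y)=\sum\dim\mathcal P_{n,k}\,x^ny^k$ equals
\begin{align}
G_s(y)&=\sum_{n\ge0}(-1)^n\,\frac{y^{(N+1)n}x^{qn(n+1)/2-sn}\,(1-y^sx^{(2n+1)s})}{(x)_n\,(yx^{n+1})_\infty}\label{andrews}\\
&=\sum_{n_1,\dots,n_N\ge0}\frac{y^{N_1+\dots+N_N}\,x^{N_1^2+\dots+N_N^2+N_s+\dots+N_N}}{(x)_{n_1}\cdots(x)_{n_N}}.\label{multi}
\end{align}

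Next let $\g$ be a simple Lie algebra whose long roots have squared length $2$. Its currents are $J^\alpha_n$, taken in an orthonormal basis with $(J^\alpha_n)^\dagger=J^\alpha_{-n}$ and structure constants $if^{\alpha\beta\gamma}$. Repeated Greek indices are summed. The positive and negative modes span the subalgebras $\uu$ and $\uu_-$.

For real $\kappa$ and a dominant integral weight $\lambda$ of $\g$, let $\mathcal L_\kappa(\lambda)$ be the irreducible highest weight module of level $\kappa-h^\vee$. It has a nondegenerate Shapovalov form and is graded by the \emph{depth} $\ell\ge0$ below its top. For $\mathfrak{sl}_2$ we write $\mathcal L_\kappa(r)$ if the top is the $r$-dimensional module $E_r$. We need four facts.

\medskip\noindent{\bf (F1) Laplacian.} Let $d$ be the differential of $C^\bullet=\Lambda^\bullet\uu^*\otimes\mathcal L_\kappa(\lambda)$. Take the monomials in the basis dual to the $J_n^\alpha$ to be orthonormal. On the $\g$-isotypic component of highest weight $\nu$ and total depth $\ell$,
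\begin{equation}\label{kostant}
dd^\dagger+d^\dagger d=\omega,\qquad \omega=\kappa\ell+\tfrac12\bigl(|\lambda+\rho|^2-|\nu+\rho|^2\bigr).
\end{equation}
For integrable modules this is the affine form of Kostant's formula \cite[\S3.4]{Kumar}. The general case follows from it. Indeed, express $\omega$ through the Casimir operator. Both sides are then $\sum_{n>0}J^\alpha_{-n}J^\alpha_n$ plus terms at most linear in the currents and the level. So each matrix element of their difference between two monomials of $\Lambda\uu^*$ is a fixed element of $\widehat\g\oplus\mathbb C\subset U(\widehat\g)$. It kills all integrable highest weight modules, hence is zero.

\medskip\noindent{\bf (F2) Cohomology.} Let $\g=\mathfrak{sl}_2$, let $p\ge2$ be prime to $u$, and let $1\le r<p$. List the positive integers congruent to $\pm r$ modulo $2p$ as $r=r_0<r_1<\cdots$. Then $H^i(\uu,\mathcal L_{p/u}(r))\cong E_{r_i}$. This is the standard consequence of the BGG resolution at admissible levels; see \cite{Ar}.

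\medskip\noindent{\bf (F3) Coset.} Put $t=2/u$ and $t'=t+1=q/u$. Let $A=\mathcal L_t(1)$, and let $B=\mathcal L_3(1)\oplus\mathcal L_3(2)$ be the sum of the two unitary modules of level one. By \cite{KW} and \cite[Main Theorem 3]{ACL},
\begin{equation}\label{coset}
A\otimes B\cong\bigoplus_{r=1}^{q-1}\mathcal L_{t'}(r)\otimes V(c,h(r)).
\end{equation}
In terms of the Sugawara operators of $A$ and $B$, the Virasoro algebra acts by
\begin{equation}\label{gko}
t'L_n=L_n^A+(t-2)L_n^B-\sum_{m\in\mathbb Z} J^\alpha_m\otimes J^\alpha_{n-m}.
\end{equation}

\noindent{\bf (F4) Weyl modules.} For $1\le s\le q$, the module $W_s=\mathcal L_{-t'}(s)$ is freely generated from $E_s$ by $\uu_-$. To see this, suppose that the induced module has a singular copy of $E_r$ at positive depth. The Casimir operator gives $0<r<s$, while Kac--Kazhdan linkage \cite{KK} gives $r\equiv\pm s$ modulo $2q$. These conditions are incompatible. Consequently $H_\bullet(\uu_-,W_s)$ and its dual $H^\bullet(\uu,W_s)$ consist of the top $E_s$ alone.

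\section{Admissible Gradings for Current Algebras}

\subsection{Polarized spaces}

A \emph{polarization} of a finite-dimensional Hermitian space $U$ is an orthogonal decomposition $U=\bigoplus_{k\in\mathbb Z}U^k$ such that $(-1)^k\langle\ ,\ \rangle$ is positive definite on $U^k$. We call $k$ the \emph{degree}. Reversing the sign on the odd degrees gives a positive product $(\ ,\ )$, with norm $|\cdot|$ and adjoint $*$. An operator $X$ of degree $i$ satisfies
\begin{equation}\label{adj}
X^\dagger=(-1)^iX^*.
\end{equation}

The next lemma extends a polarization by one step along a complex.

\begin{lemma}\label{ext}
Let $C^0\to C^1\to C^2\to C^3$ be a complex of finite-dimensional nondegenerate Hermitian spaces. Suppose that $d$ is injective on $C^0$ and that $dd^\dagger+d^\dagger d$ is the same real scalar $\omega$ on $C^0,C^1,C^2$. Suppose also that $C^1,C^2,C^3$ are polarized, and that $d=d_0+d_-$ on $C^1$ and $C^2$, with parts of degrees $0$ and $-1$. Then $C^0$ has exactly one polarization for which $d$ has this form on $C^0$.
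\end{lemma}

\begin{proof}
By (\ref{adj}), $d^\dagger=d_0^*-d_-^*$ on $C^2$ and $C^3$. Comparing degrees gives $d_-^2=0$ on $C^1$ and $d_-d_0^*+d_0^*d_-=0$ on $C^2$. On $C^1$ put
\[
T=dd^\dagger=\omega-d^\dagger d=T_0+Y-Y^*,
\]
where $T_0=\omega-d_0^*d_0+d_-^*d_-$ and $Y=d_-^*d_0$. Then
\begin{equation}\label{key}
d_-Y^*=d_-d_0^*d_-=-d_0^*d_-^2=0 .
\end{equation}
Since $d^\dagger d=\omega$ on $C^0$, we have $T^2=\omega T$. The parts of degrees $2,1,0$ of this equation are
\begin{equation}\label{parts}
Y^2=0,\qquad T_0Y+YT_0=\omega Y,\qquad T_0(T_0-\omega)=YY^*+Y^*Y.
\end{equation}
Hence $C^1=\im Y^*\oplus\im Y\oplus K$, where $K=\ker Y\cap\ker Y^*$. The three summands are orthogonal, graded and stable under $T_0$. Moreover $Y$ maps $\im Y^*$ bijectively to $\im Y$, and $T=T_0$ on $K$.

Let $\xi\in\im Y^*$ be a unit eigenvector of $T_0$ with eigenvalue $\tau$. Equation (\ref{key}) gives $\tau=\omega-|d_0\xi|^2\le\omega$, and (\ref{parts}) gives $\tau(\tau-\omega)=|Y\xi|^2>0$. Therefore
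\begin{equation}\label{neg}
\tau<0 .
\end{equation}
From (\ref{parts}) we also get $T\xi=\tau\xi+Y\xi$ and $TY\xi=(\omega-\tau)T\xi$.

Choose orthonormal bases of $\im Y^*$ and of $T_0K$ consisting of homogeneous eigenvectors $\xi_i$ of $T_0$. Call their degrees $k_i$ and their eigenvalues $\tau_i\ne0$. We have just seen that the $T\xi_i$ span $\im T$. Since $d$ is injective on $C^0$, the map $d^\dagger:C^1\to C^0$ is onto and has kernel $\ker T$. So the vectors $v_i=d^\dagger\xi_i$ span $C^0$. They satisfy
\[
\langle v_i,v_j\rangle=\langle\xi_i,T\xi_j\rangle=(-1)^{k_i}\tau_i\,\delta_{ij},\qquad dv_i=\tau_i\xi_i+Y\xi_i .
\]
Give $v_i$ the degree $k_i$ if $\tau_i>0$ and the degree $k_i+1$ if $\tau_i<0$. This is a polarization. By (\ref{neg}), $Y\xi_i=0$ whenever $\tau_i>0$, so $d$ has only the degrees $0$ and $-1$.

For uniqueness, take any polarization of $C^0$ with $d=d_0+d_-$. The equation $d^\dagger d=\omega$ gives $d_0^*d_-=0$ on $C^0$. Thus $d_0d_0^*$ and $d_-d_-^*$ have orthogonal ranges in $C^1$, and so they are the positive and negative parts of $T_0=d_0d_0^*-d_-d_-^*$. It follows that $v_i=d_0^*\xi_i$ if $\tau_i>0$ and $v_i=-d_-^*\xi_i$ if $\tau_i<0$. The degrees are the ones assigned above.
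\end{proof}

\subsection{Construction of the grading}

An \emph{admissible grading} of a current algebra module with an invariant Hermitian form is a $\g$-invariant polarization of each depth space such that
\[
J_n^\alpha=J_n^{\alpha[0]}+J_n^{\alpha[-1]}\qquad(n>0),
\]
where the brackets give the degrees. By (\ref{adj}), the negative modes then have degrees $0$ and $1$. Tensor products inherit admissible gradings. A unitary module has one concentrated in degree $0$.

\begin{gradthm}
For every simple $\g$, every real $\kappa$ and every dominant integral $\lambda$, the module $\mathcal L_\kappa(\lambda)$ has a unique admissible grading with its top in degree $0$.
\end{gradthm}

\begin{proof}
Suppose that the grading has been constructed at all depths below $\ell$, where $\ell>0$. Consider the complex of (F1) at total depth $\ell$, and put $\Lambda\uu^*$ in degree $0$. For $i\ge1$ the space $C^i$ involves only depths below $\ell$ of the module. It is therefore polarized, and $d=d_0+d_-$ on it. On $C^0$ the map $d$ is injective because the module is irreducible. Apply Lemma \ref{ext} to the multiplicity spaces of each irreducible $\g$-module.
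\end{proof}

\noindent{\bf Remark:} The statement is modelled on the conjecture of Schmid and Vilonen \cite{SV} that invariant forms alternate in sign along Hodge filtrations; see also \cite{DV}. We make no use of Hodge modules.

\subsection{Sugawara operators and graded characters}

Put $\Delta_0=\{d_0,d_0^*\}$ and $\Delta_-=\{d_-,d_-^*\}$. Separating degrees in $d^2=0$ and in (\ref{kostant}), we find on the whole complex
\begin{equation}\label{kaehler}
d_0^2=d_-^2=0,\qquad\{d_0,d_-^*\}=0,\qquad\Delta_0-\Delta_-=\omega .
\end{equation}

\begin{lemma}\label{sug}
If $\kappa>0$ and $n>0$, the Sugawara operator $L_{-n}$ raises the degree on $\mathcal L_\kappa(\lambda)$ by at most one.
\end{lemma}

\begin{proof}
Being quadratic in the currents, it raises the degree by at most two. Let $X$ be its part of degree two. Taking top degrees in $[L_{-n},J^\alpha_m]=-mJ^\alpha_{m-n}$ shows that $X$ commutes with $\g$, and with $J_m^{\alpha[0]}$ and $J_{-m}^{\alpha[1]}$ for $m>0$.

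Suppose that $X\neq0$. At the least depth where this happens, choose an isotypic vector $v\ne0$ orthogonal to $\ker X$ for the positive product. At this depth the images of the $J_{-m}^{\alpha[1]}$ lie in $\ker X$. Hence $d_-v=0$, and (\ref{kaehler}) gives $\omega(v)\ge0$. By minimality again, $J_m^{\alpha[0]}Xv=XJ_m^{\alpha[0]}v=0$. Hence $d_0Xv=0$ and $\omega(Xv)\le0$. This contradicts $\omega(Xv)=\omega(v)+\kappa n$.
\end{proof}

From now on $\g=\mathfrak{sl}_2$, with coroot $H$, and $\kappa\ne0$. Define
\[
\ch\mathcal L_\kappa(r)=x^{r^2/4\kappa}\operatorname{tr}\,x^\ell y^kz^H,\qquad
R_y=\prod_{n\ge1}(1-yx^n)(1-yx^nz^2)(1-yx^nz^{-2}).
\]
With $[a]=z^a-z^{-a}$, set
\[
\mathcal F=[1]\,R_1\ch\mathcal L_\kappa(r),\qquad \mathcal G=[1]\,R_y\ch\mathcal L_\kappa(r).
\]
At $y=1$ both series equal $\mathcal N$, which is $[1]$ times the Euler characteristic of $H^\bullet(\uu,\mathcal L_\kappa(r))$. A monomial $x^ez^a$ in these series comes from the component with $\omega=\kappa e-a^2/4$. We write $\mathcal F',\mathcal G'$ for the $y$-derivatives at $y=1$. Let $\theta(v)$ be $1,\frac12,0$ for $v>0$, $v=0$, $v<0$, and let $\theta(\pm\omega)$ act on a series monomial by monomial.

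\begin{lemma}\label{moment}
With $\Theta=\sum_{n,j\ge1}x^{nj}(1+z^{2j}+z^{-2j})$,
\[
\mathcal F'=\mathcal E+\theta(-\omega)(\mathcal N\Theta),\qquad
\mathcal G'=\mathcal E-\theta(\omega)(\mathcal N\Theta).
\]
Here $\mathcal E$ is a combination of the terms $x^{a^2/4\kappa}[a]$ for which $E_a$ occurs in some $H^i(\uu,\mathcal L_\kappa(r))$ with $i\ge1$.
\end{lemma}

\begin{proof}
On $C^i$, the differential $d_0$ preserves $k$ and $d_-$ preserves $k+i$. So $\mathcal F$ and $\mathcal G$ are their graded Euler characteristics, multiplied by $[1]$. By (\ref{kaehler}), $d_0$ is acyclic for $\omega>0$ and $d_-$ is acyclic for $\omega<0$. Thus $\mathcal F$ is supported on $\omega\le0$ and $\mathcal G$ on $\omega\ge0$.

For $\omega=0$ we have $\{d,d^*\}=2\Delta_0=2\Delta_-$, so only the cohomology of $d$ contributes. The contribution of $H^0$ does not depend on $y$. Let $\mathcal E$ be the part of $\frac12(\mathcal F'+\mathcal G')$ with $\omega=0$. Differentiating $\mathcal F=\mathcal G R_1/R_y$ gives $\mathcal F'-\mathcal G'=\mathcal N\Theta$, and the claim follows.
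\end{proof}

\section{Admissible Representations for the $(2,q)$ Models}

\subsection{Polarization of BRST cohomology}

Let $M$ be a module of level $-4$ with an admissible grading and with finite-dimensional energy spaces, bounded below. Introduce ghosts $\bb^\alpha_n,\cc^\alpha_n$ for $n\ne0$, with $\{\bb^\alpha_m,\cc^\beta_n\}=\delta^{\alpha\beta}\delta_{m+n,0}$. Their Fock space $\Lambda$ has a vacuum killed by the positive modes. The relative BRST complex \cite{FGZ} is $C(M)=(M\otimes\Lambda)^\g$, with differential
\[
Q=\sum_{n\ne0}\cc^\alpha_{-n}J^\alpha_n-\frac i2f^{\alpha\beta\gamma}\!\!\sum_{m,n,m+n\ne0}\!\!\cc^\alpha_{-m}\cc^\beta_{-n}\bb^\gamma_{m+n}.
\]
We use two Hermitian forms on $\Lambda$, both normalized on the vacuum. They are defined by
\[
\cc_n^\dagger=\cc_{-n},\quad\bb_n^\dagger=\bb_{-n}\qquad\text{and}\qquad
\cc_n^*=\bb_{-n}/|n|,\quad\bb_n^*=|n|\,\cc_{-n}.
\]
The first gives $Q^\dagger=Q$, so $\langle\ ,\ \rangle$ descends to cohomology. The second, $(\ ,\ )$, is positive. The degree $k$ on $C(M)$ is the degree in $M$ plus the number of $\bb$-excitations.

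The following lemma is the argument of Beem and Garner \cite{BG}, which extends \cite{FGZ}. We give the proof because we need it for modules.

\begin{lemma}\label{brst}
Suppose that the cohomology of $C(M)$ lies in ghost number $0$. Then the space $\HH=\ker\{Q,Q^*\}$ of harmonic representatives is graded by $k$, and this grading polarizes $\langle\ ,\ \rangle$. Its character in energy and degree is the Euler characteristic of $C(M)$.
\end{lemma}

\begin{proof}
For $n>0$, the operators $\cc_{-n},\bb_n,\bb_{-n},\cc_n$ have degrees $0,0,1,-1$. Hence $Q=Q_0+Q_-$ with degrees $0$ and $-1$, and $Q_0^2=Q_-^2=0$. The operators
\[
\mathsf e=\sum_{n>0}n\,\cc^\alpha_{-n}\cc^\alpha_n,\qquad
\mathsf f=\mathsf e^*=\sum_{n>0}\frac1n\,\bb^\alpha_{-n}\bb^\alpha_n
\]
form an $\mathfrak{sl}_2$-triple with the ghost number. They satisfy $[\mathsf e,\bb_n]=-n\cc_n$ and $[\mathsf f,\cc_n]=-\bb_n/n$. So conjugation by $\sigma=\exp\frac\pi2(\mathsf e-\mathsf f)$ sends $\bb_n$ to $-n\cc_n$ and $\cc_n$ to $\bb_n/n$. Checking on generators, we obtain
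\begin{equation}\label{star}
\sigma X^\dagger\sigma^{-1}=(-1)^{\deg X}X^*,\qquad\text{and hence}\qquad
\langle v,v'\rangle=(v,(-1)^k\sigma v').
\end{equation}

Next, $[\mathsf e,Q]$ is proportional to $\sum_{l+m+n=0}n\,f^{\alpha\beta\gamma}\cc^\alpha_l\cc^\beta_m\cc^\gamma_n$, which vanishes on symmetrizing in $l,m,n$. Thus, on each energy space, $Q$ is the highest vector of a doublet. Together with (\ref{star}) this gives
\[
-[\mathsf f,Q]=\sigma Q\sigma^{-1}=Q_0^*-Q_-^* .
\]
Commuting $\mathsf f$ with $Q^2=0$ now gives $\{Q_0+Q_-,Q_0^*-Q_-^*\}=0$. Separating degrees, we find $\{Q_0,Q_-^*\}=0$ and $\{Q_0,Q_0^*\}=\{Q_-,Q_-^*\}$. Therefore $\{Q,Q^*\}=2\{Q_0,Q_0^*\}$. So $\HH$ is graded and also represents the cohomology of $Q_0$. This proves the statement about the character.

Finally, $[\mathsf e,\{Q,Q^*\}]=\{Q,Q_0-Q_-\}=0$. By adjunction $\mathsf f$ also commutes with $\{Q,Q^*\}$. Hence $\HH$ is an $\mathfrak{sl}_2$-module whose only weight is $0$, and $\sigma=1$ on it. By (\ref{star}), the grading is a polarization.
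\end{proof}

\subsection{A grading of the Virasoro modules}

For $1\le s\le q$, take $M=A\otimes B\otimes W_s$. Its level is $(t-2)+1+(-t'-2)=-4$. It has an admissible grading by the grading theorem, with $B$ in degree $0$. The operators (\ref{gko}) commute with $Q$ and satisfy $L_n^\dagger=L_{-n}$.

\begin{lemma}\label{vir}
The cohomology of $C(M)$ vanishes for $s=q$. For $s<q$ it is $V(c,h(s))$, in ghost number $0$. In the resulting polarization of $V(c,h(s))$, each $L_{-n}$ with $n>0$ raises the degree by at most one.
\end{lemma}

\begin{proof}
By (\ref{coset}) it suffices to compute the cohomology of $C(\mathcal L_{t'}(r)\otimes W_s)$. Filter this complex by the depth in $W_s$ plus the energy of the $\bb$-excitations. The operator $Q$ does not increase this number. The part that preserves it is the sum of the cochain differential of $\uu$ on $\mathcal L_{t'}(r)$ and the chain differential of $\uu_-$ on $W_s$. By (F4), all graded pieces except the lowest are acyclic. So the cohomology is
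\[
\bigl(H^\bullet(\uu,\mathcal L_{t'}(r))\otimes E_s\bigr)^\g .
\]
In (F2) with $p=q$ we have $r_i>q$ for $i\ge1$. This space is therefore $\mathbb C$ in ghost number $0$ if $r=s$, and zero otherwise.

On $C(M)$, the operator $L_{-n}$ raises the degree by at most one, by (\ref{gko}) and Lemma \ref{sug}. Its action on $\HH$ is obtained by composing with the orthogonal projection onto $\HH$, which preserves the degree.
\end{proof}

\subsection{The sum of the degrees}

We have to show that this degree counts the Virasoro generators. In view of Lemma \ref{vir}, it will be enough to compare the sums of the degrees at each energy.

The character of $B$ is $\sum_{m\in\mathbb Z} x^{m^2/4}z^m/(x)_\infty$, and the ghosts contribute $R_1R_y$. So Lemma \ref{brst} gives
\begin{equation}\label{euler}
(x)_\infty\ch\HH=-\tfrac12\,\mathrm{CT}_z\Bigl(\mathcal F_A\,\mathcal G_{W_s}\sum_{m\in\mathbb Z}x^{m^2/4}z^m\Bigr),
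\end{equation}
where $\mathrm{CT}_z$ is the constant term. The exponent of $x$ is $L_0+u^2/8q$, since $1/4t-1/4t'=u^2/8q$. Let $D_s$ be the $y$-derivative of $\ch\HH$ at $y=1$.

\begin{lemma}\label{total}
For $1\le s\le N+1$ we have $D_s=x^{(q-2s)^2/8q}\,G_s'(1)$.
\end{lemma}

\begin{proof}
{\it Step 1: differentiation.} In the first three steps we also allow $s=q$. Let $a$ run over the odd integers and $b$ over $\pm s$, and put $\chi(a)=(-1)^{(a-1)/2}$. By (F2) and (F4),
\[
\mathcal N_A=\sum_a\chi(a)x^{a^2/4t}z^a,\qquad
\mathcal N_{W_s}=\sum_b\sgn(b)\,x^{-b^2/4t'}z^b .
\]
Lemma \ref{moment} gives
\begin{align*}
\mathcal F_A'&=\sum_{a>0}\chi(a)\varepsilon_a\,x^{a^2/4t}[a]
+\sum_a\chi(a)\sum_{n,j\ge1}\theta(j-a-tn)\,x^{a^2/4t+nj}[a-2j],\\
\mathcal G_{W_s}'&=-\sum_b\sgn(b)\sum_{n,j\ge1}\theta(-j-b-t'n)\,x^{-b^2/4t'+nj}[b+2j].
\end{align*}
The constants $\varepsilon_a$ do not depend on $s$, and $\varepsilon_1=0$. Put
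\begin{gather*}
P=qa-2b,\qquad\psi=\chi(a)\sgn(b),\qquad m=n+j-a+b,\\
w_P(j,m)=\theta(qj-2m-P)-\theta(2j-qm-P).
\end{gather*}
Then
\begin{gather*}
\frac{a^2}{4t}-\frac{b^2}{4t'}+\frac{(a-b)^2}4=\frac{P^2}{8q},\\
u(j-a-tn)=qj-2m-P,\qquad u(-j-b-t'n)=2j-qm-P .
\end{gather*}
The derivative of (\ref{euler}) is therefore
\begin{equation}\label{raw}
(x)_\infty D_s=\sum_{a>0,\,b}\psi\,\varepsilon_a\,x^{P^2/8q}
+\sum_{a,b}\psi\!\!\sum_{\substack{j\ge1,\ m\in\mathbb Z\\ j-m<a-b}}\!\!w_P(j,m)\,x^{P^2/8q+jm}.
\end{equation}
Here and below, each power of $x$ receives only finitely many terms.

\smallskip
{\it Step 2: symmetrization.} The terms with $m<0$ cancel, because $w_P(-m,-j)=-w_P(j,m)$. The terms with $m=0$ give $\sum_{a,b}\psi\,\mu(a,b)x^{P^2/8q}$, where
\[
\mu(a,b)=\sum_{1\le j<a-b}w_P(j,0).
\]
For $m\ge1$, the substitution $(a,b,j,m)\mapsto(-a,-b,m,j)$ preserves the summand and reverses the inequality $j-m<a-b$. These terms thus give half the sum over all $j,m\ge1$ with $j-m\ne a-b$.

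On the omitted diagonal $j-m=a-b$, put $v=j+m$. Then $v>|a-b|$ and $v\equiv a+s$ modulo $2$. The weight is $w_P=\theta(v-|a+b|)$ and the exponent is $a^2/4t-s^2/4t'+v^2/4$. If the condition $v>|a-b|$ is replaced by the factor $\theta(v-|a-b|)$, with $v>0$, the sum cancels under $b\mapsto-b$. So the diagonal sum is $-\frac12\sum_{ab<0}\psi\,x^{P^2/8q}$. Altogether,
\begin{equation}\label{sym}
(x)_\infty D_s=\frac12\sum_{a,b}\sum_{j,m\ge1}\psi\,w_P(j,m)\,x^{P^2/8q+jm}
+\sum_{a>0,\,b}\psi\,g(a,b)\,x^{P^2/8q},
\end{equation}
where $g(a,b)=\varepsilon_a+\frac12\theta(-b)+\mu(a,b)+\mu(-a,-b)$.

If $a>0$ and $P>0$, then $\mu(-a,-b)=0$ and $\mu(a,b)=\sum_{1\le j<a-b}\theta(j-a+2b/q)$. The only pair with $a>0>P$ is $(1,q)$, for which $\mu(1,q)=0$ and $\mu(-1,-q)=u/2$. Hence
\begin{align}
g(a,s)&=\varepsilon_a, & g(a,-s)&=\varepsilon_a+s-\tfrac12\qquad(s\le N+1),\label{gs}\\
g(a,q)&=\varepsilon_a+\tfrac u2\,\delta_{a,1}, & g(a,-q)&=\varepsilon_a+u.\label{gq}
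\end{align}

\smallskip
{\it Step 3: the constants.} Take $s=q$, so that $D_q=0$ by Lemma \ref{vir}. The pairs $(a,-q)$ and $(a+4,q)$ have the same $P$ and opposite $\psi$. The first sum in (\ref{sym}) therefore vanishes. The vanishing of the second says that $g(3,q)=g(1,q)$ and $g(a+4,q)=g(a,-q)$ for $a>0$. By (\ref{gq}), $\varepsilon_3=u/2$ and $\varepsilon_{a+4}=\varepsilon_a+u$. Thus
\begin{equation}\label{eps}
\varepsilon_{2n+1}=nu/2 .
\end{equation}

\smallskip
{\it Step 4: a series identity.} Now let $s\le N+1$. Then $P$ determines $(a,b)$, so we regard $\psi$ as a function of $P\in\mathbb Z$, extended by zero. It is even, satisfies $\psi(P+2q)=-\psi(P)$, and is supported on odd integers not divisible by $q$. For a function $\phi(P,j,m)$ write
\[
I(\phi)=\sum_{P\in\mathbb Z}\ \sum_{j,m\ge1}\phi\,\psi(P)\,x^{P^2/8q+jm}.
\]
Let $Z_{\rm ev}$ and $Z_{\rm odd}$ be the sums of $\sum_{P>qi}\psi(P)x^{P^2/8q}$ over the positive even and the positive odd integers $i$, respectively. We claim that
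\begin{equation}\label{identity}
I(w_P)=2\,I(\mathbf 1_{0<P<2qj})+Z_{\rm odd}.
\end{equation}
Put $\tilde m=m+P-2qj$ and $\hat m=m+(P-qj)/2$. The first term of $w_P$ is $1-\theta(\hat m)$. Applying $(P,j,m)\mapsto(-P,m,j)$ to the second term gives
\[
I(w_P)=I(1)-2I(\theta(\hat m)).
\]
We use three more substitutions, each of which preserves $P^2/8q+jm$.

\begin{itemize}
\item[i)] For odd $j$, the involution $(P,m)\mapsto(2qj-P,\hat m)$ exchanges $m$ and $\hat m$ and reverses $\psi$. Only the terms with $\hat m=0$ survive, so
\[
I(\mathbf 1_{j\ \rm odd}\,\theta(\hat m))=-\tfrac12Z_{\rm odd}.
\]
\item[ii)] Replacing $(j,m)$ by $(j/2,2m)$ gives $I(\mathbf 1_{j\ \rm even}\,\theta(\hat m))=I(\mathbf 1_{m\ \rm even}\,\theta(\tilde m))$. The involution $(P,m)\mapsto(4qj-P,\tilde m)$ preserves $\psi$ and exchanges $m$ and $\tilde m$, which have opposite parity. It shows that $I(\mathbf 1_{\tilde m=0})=Z_{\rm ev}$ and $I((-1)^m\theta(\tilde m))=-\frac12Z_{\rm ev}$. Hence
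\[
2I(\mathbf 1_{j\ \rm even}\,\theta(\hat m))=I(\theta(\tilde m))-\tfrac12Z_{\rm ev}=I(\mathbf 1_{\tilde m>0}).
\]
\item[iii)] The map $(P,m)\mapsto(P-4qj,\tilde m)$ preserves $\psi$. Along an orbit, $m$ is a concave quadratic function of $P$, maximal at the unique point with $|P|<2qj$. The points with $m\ge1$ form a finite string. If the string is not empty, it contains that point, and exactly one of its points has $\tilde m\le0$. Hence
\[
I(\mathbf 1_{\tilde m\le0})=I(\mathbf 1_{|P|<2qj})=2\,I(\mathbf 1_{0<P<2qj}).
\]
\end{itemize}
By i) and ii), $I(w_P)=I(\mathbf 1_{\tilde m\le0})+Z_{\rm odd}$. Now iii) gives (\ref{identity}).

\smallskip
{\it Step 5: comparison.} The positive values of $P$ are $P_n^\mp=(2n+1)q\mp2s$ for $n\ge0$, with $\psi(P_n^\mp)=\pm(-1)^n$. The number of positive odd $i$ with $qi<P$ is $n$ for $P_n^-$ and $n+1$ for $P_n^+$. Insert (\ref{gs}), (\ref{eps}) and (\ref{identity}) into (\ref{sym}), and use $(u+1)/2=N+1$. With $X_n^\mp=x^{(P_n^\mp)^2/8q}$, the result is
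\[
(x)_\infty D_s=\sum_{n\ge0}(-1)^n\Bigl[(X_n^--X_n^+)\Bigl((N+1)n+\sum_{j>n}\frac{x^j}{1-x^j}\Bigr)-sX_n^+\Bigr].
\]
We have $X_n^-/X_0^-=x^{qn(n+1)/2-sn}$ and $X_n^+/X_n^-=x^{(2n+1)s}$. So the right side is $X_0^-(x)_\infty$ times the derivative of (\ref{andrews}) at $y=1$.
\end{proof}

\noindent{\bf Example:} For $q=5$ and $s=2$, the positive values of $P$ begin with $1,9,11$. Equation (\ref{sym}) reads
\[
x^{-1/40}(x)_\infty D_2=\bigl(x+\tfrac32x^2+\tfrac12x^3+x^4\bigr)-\tfrac32x^2-\tfrac32x^3+O(x^5).
\]
Thus $x^{-1/40}D_2=x+x^2+x^3+3x^4+O(x^5)$. This counts the factors in $L_{-1}$, $L_{-2}$, $L_{-3}$, $L_{-4}$ and $L_{-3}L_{-1}$.

\subsection{Definiteness and the signature characters}

\begin{mainthm}
Let $q=2N+3$ and $1\le s\le N+1$.
\begin{itemize}
\item[a)] $V(c,h(s))$ is the orthogonal direct sum of the spaces $V_{n,k}$. The Shapovalov form is $(-1)^k$-definite on $V_{n,k}$, and $\dim V_{n,k}=\dim\mathcal P_{n,k}$.
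\item[b)] Orthogonalizing the FNO basis, in any order in which shorter monomials come first, never produces an isotropic vector. Hence admissible representations exist. Each of them maps $\mathcal P_{n,k}$ onto $V_{n,k}$.
\item[c)] The signature character is
\[
\sum_n\operatorname{sign}(V_n)\,x^n=\sum_{n_1,\dots,n_N\ge0}(-1)^{\sum_i in_i}\,
\frac{x^{N_1^2+\dots+N_N^2+N_s+\dots+N_N}}{(x)_{n_1}\cdots(x)_{n_N}} .
\]
\end{itemize}
\end{mainthm}

\begin{proof}
Give $V$ the polarization of Lemma \ref{vir}. The lowest coefficient in Lemma \ref{total} shows that $|h\rangle$ has degree $0$. The invariant form on the cohomology is therefore a positive multiple of the Shapovalov form.

Let $F_{n,k}\subset V_n$ be the sum of the pieces of degree at most $k$. Let $S_{n,k}\subset V_n$ be the span of the FNO monomials with at most $k$ factors. By Lemma \ref{vir},
\[
S_{n,k}\subset\tV_{n,k}\subset F_{n,k}\qquad(k\in\mathbb Z).
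\]
The finite sum $\sum_k(\dim F_{n,k}-\dim S_{n,k})$ is the total number of factors in the FNO basis of $V_n$, minus the sum of the degrees on $V_n$. It vanishes by Lemma \ref{total}. Since its terms are nonnegative, the three filtrations coincide. Thus $V_{n,k}$ is the piece of degree $k$, which proves a).

The FNO monomials of $V_n$ with exactly $k$ factors project along $\tV_{n,k-1}$ to a basis of $V_{n,k}$. This space is definite, so the orthogonalization succeeds. Any admissible $\Phi$ maps $\bigoplus_{l\le k}\mathcal P_{n,l}$ onto $\tV_{n,k}$, by dimension, and orthogonality then gives $\Phi(\mathcal P_{n,k})=V_{n,k}$. This proves b). Part c) is (\ref{multi}) at $y=-1$.
\end{proof}

\noindent{\bf Remarks:}
\begin{itemize}
\item[1)] The theorem contains the main conjecture of \cite{K}, and part c) is Nahm's formula. For the weight $h_j$, the linear term in the exponent starts at $N_{j+1}$; it is printed in \cite{K} as starting at $N_j$.
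\item[2)] For $s=1$, part a) is the graded unitarity of the $(2,q)$ vertex algebra conjectured in \cite{ABLR}. The necessary condition on the central charge found there, for the filtration by the number of stress tensors, is therefore also sufficient.
\end{itemize}

\section{The Action on the Pathspace}

Normalize an admissible $\Phi$ so that the image of every path has Shapovalov norm $\pm1$. By the main theorem, the metric in which the paths are orthonormal is then the positive product $(\ ,\ )$.

Let $m>0$. The commutation relations give $L_{-m}\tV_{n,k}\subset\tV_{n+m,k+1}$ and $L_m\tV_{n,k}\subset\tV_{n-m,k}$. Since $L_m^\dagger=L_{-m}$, it follows that
\[
L_{\mp m}=\widehat L_{\mp m}+C_{\mp m},
\]
where $\widehat L_{\mp m}$ preserves the particle number $k$ and $C_{\mp m}$ changes it by $\pm1$. Equation (\ref{adj}) gives
\[
\widehat L_{-m}^{\,*}=\widehat L_m,\qquad C_{-m}^*=-C_m .
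\]
These are the shift, creation and annihilation operators of \cite{K}. Their existence and these adjoint formulas were conditional there on the conjecture. They now hold in all $(2,q)$ models.

\section{Conclusion and Outlook}

We have shown that the sign of the Shapovalov form in the $(2,q)$ models is the parity of the particle number. The positivity comes from Kostant's Laplacian, which determines an admissible grading of a current algebra module one depth at a time.

The grading theorem also bears on the question, raised in \cite{ABLR}, of whether graded unitarity fixes the filtration. Suppose that a simple affine vertex algebra is graded unitary, with the currents in degree one and the conjugation of the compact real form. Its grading is then admissible, so it must be the one constructed in section 3.

We have not proved that, at boundary admissible levels, this grading is given by the filtration by currents and Casimir fields proposed in \cite{ABLR}. For $\mathfrak{sl}_2$, Lemma \ref{sug} gives one of the two inclusions, and the main theorem does not need the other. It would also be natural to apply the method to the principal $W$-algebras, for which the coset decomposition is available \cite{ACL}. This would require analogues of Lemma \ref{sug} for the higher Casimir fields and of the count (\ref{andrews}).

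\end{document}
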